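\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}_2}
\newcommand{\de}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ball}{\mathsf{B}}
\newcommand{\Proj}{\mathsf{P}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\init}{\mathrm{init}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\obw}{\overline{\boldsymbol{w}}}
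\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\bzero}{\boldsymbol{0}}
\newcommand{\hrho}{\hat{\rho}}
\newcommand{\orho}{\overline{\rho}}
\newcommand{\hf}{\hat{f}}

\title{A Short Analysis of a Two-Layer Neural Network\\ via Energy Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Training the hidden layer of a neural network is a non-convex problem, and there are few models in which gradient methods are known to solve it at an explicit rate. One of them is due to Javanmard, Mondelli and Montanari. A strongly concave function on a convex domain is fitted by an average of $N$ bumps of width $\delta$, whose centers follow projected noisy stochastic gradient descent. Up to an error that is small for large $N$ and small width, step size and noise, the risk decays exponentially.

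Here we give a short proof of this theorem. The projection enters only through the fact that it does not increase distances. The limit $\delta\to0$ rests on one interior estimate, obtained by testing the first variation of the free energy against a single vector field. Energy dissipation then yields the exponential bound, without identifying the limiting dynamics.

The argument needs no reflected diffusions, no heat kernel bounds, no higher-order Sobolev estimates, and no theory of the porous medium equation. It applies to every convex body and every square-integrable initial density.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that we observe i.i.d.\ pairs $(y_j,\bx_j)$, where $\bx_j$ is uniform on a convex body $\Omega\subset\R^d$ and $\E(y_j|\bx_j)=f(\bx_j)$. A simple two-layer network for estimating $f$ is
\begin{equation}\label{eq:net}
\hf(\bx;\bw)=\frac1N\sum_{i=1}^N K^\delta(\bx-\bw_i),\qquad K^\delta(\bx)=\delta^{-d}K(\bx/\delta),
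\end{equation}
where $K$ is a compactly supported kernel. Only the centers $\bw=(\bw_1,\dots,\bw_N)$ are trained, and the goal is to make the risk
\[
R_N(\bw)=\E_{\bx}\big\{[f(\bx)-\hf(\bx;\bw)]^2\big\}
\]
small. This risk is not convex in $\bw$. Nevertheless, Javanmard, Mondelli and Montanari \cite{JMM} proved that projected stochastic gradient descent (SGD), with step size $\eps$ and injected noise of strength $\tau>0$, finds a near-optimal network when $f$ is $\alpha$-strongly concave. With the normalization $|\Omega|=1$, their main theorem says that, with high probability,
\begin{equation}\label{eq:rough}
R_N(\bw^k)\le R_N(\bw^0)\,e^{-2\alpha k\eps}+O(\tau)+o(1),
\end{equation}
where first $N\to\infty$, $\eps\to0$, and then $\delta\to0$.

The mechanism is easy to describe. For large $N$, the distribution of the centers follows the Wasserstein gradient flow of a free energy $F^\delta$. For small $\delta$, this free energy is close to a functional $F$ that is strongly displacement convex. The proof in \cite{JMM} is much longer than this description. It approximates SGD by a reflected diffusion, and establishes regularity of the associated PDE through the Neumann heat kernel. It then derives a viscous porous medium equation in the limit $\delta\to0$. Finally, it proves uniqueness for that equation in $L^4$, and uses Sobolev estimates of order growing with $d$ to place the limit in this class.

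The purpose of this paper is to show that these steps can be avoided. Our proof consists of three observations.
\begin{enumerate}
\item[$(i)$] \emph{One step of the algorithm satisfies a variational inequality.} Each of its three parts (drift, noise, projection) has a simple effect on the Wasserstein distance to a fixed measure. Adding the three effects gives the inequality that defines the gradient flow of $F^\delta$. The energy dissipation identity for this flow is then a general fact about metric spaces.
\item[$(ii)$] \emph{The dissipation controls one derivative, away from the boundary.} Let $\Psi$ be the potential felt by a neuron and $\chi$ a cutoff. Moving a measure $\rho$ along the field $\chi^2\nabla\Psi$ bounds $\nabla K^\delta*(\chi\rho)$ in $L^2$, uniformly in $\delta$. This suffices to show that the dissipation is lower semicontinuous as $\delta\to0$.
\item[$(iii)$] \emph{An upper bound on the energy is all that is needed.} The energy at time $t$ is the initial energy minus the total dissipation. A lower bound on the dissipation therefore bounds the energy from above, including any part of it that might sit near $\partial\Omega$. Displacement convexity turns this bound into exponential decay.
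\end{enumerate}
Beyond elementary analysis and the semicontinuity of entropy, we quote three standard facts about gradient flows. They are stated as {\sf (F1)}--{\sf (F3)} in Section~\ref{sec:model}, and none of them concerns SGD or the limit $\delta\to0$. No result of \cite{JMM} is used.

\section{Related literature}\label{sec:related}

The description of wide two-layer networks by Wasserstein gradient flows was developed in \cite{MMN,CB,RVE,SiS}. The model, the main theorem, and the plan of sending $N\to\infty$ before $\delta\to0$ are those of \cite{JMM}, where the exponential rate is taken from the theory of the porous medium equation \cite{CJMTU}.

The approximation of that equation by nonlocal ones goes back to Oelschl\"ager \cite{Oel} and to Lions and Mas-Gallic \cite{LMG}; see also \cite{FP,CCP}. On the whole space, a basic tool of this literature is the identity
\begin{equation}\label{eq:LMG}
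-\int \Delta(K^\delta*K^\delta*\rho)\,\de\rho=\|\nabla K^\delta*\rho\|_2^2 .
\end{equation}
Convergence rates for the equation without noise are studied in \cite{AZ,CEFS,CGS}.

The work closest to ours is that of Craig, Elamvazhuthi, Haberland and Turanova \cite{CEHT}. Following \cite{CCP}, they take the limit $\delta\to0$ by the method of Sandier and Serfaty \cite{SS,Ser}, which combines the energy identity with lower semicontinuity of slopes, and they apply the result to two-layer networks. Observation $(iii)$ is an instance of the same method. Their dynamics is deterministic, and they allow non-uniform covariates. They replace the projection by a confining potential, so that the main estimates take place on $\R^d$. Their theorem therefore concerns a different algorithm from the one in \eqref{eq:rough}.

Our other ingredients also have precedents.
\begin{itemize}
\item The coupling in Lemma~\ref{lem:coupling} is the classical one of \cite{Szn}, used for SGD in \cite{MMN}. We run it in discrete time.
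\item One-step variational inequalities for splitting schemes appear in \cite{CM}, and for Langevin algorithms in \cite{Ber,DMM}. Proximal and projection steps are treated in \cite{SR}. Lemma~\ref{lem:evi} adapts this computation to an interaction that is not displacement convex.
\item The algebra in Lemma~\ref{lem:local} is that of the IMS localization formula \cite{CFKS}. The exchange of a test function with the kernel in Lemma~\ref{lem:lsc} is as in \cite{LMG,CCP}.
\end{itemize}
Our contribution is the local form of \eqref{eq:LMG} in Lemma~\ref{lem:local}, which is derived from the slope of a single measure, and the resulting short route to \eqref{eq:rough}.

\section{Model and assumptions}\label{sec:model}

\subsection{Notations}

We write $\Ball(\bx;r)$ for a Euclidean ball, and $\Omega^\circ$, $|\Omega|$ for the interior and the volume of $\Omega$. We set $\nu_0=1/|\Omega|$. Functions on $\Omega$ are extended by zero, and $\|\cdot\|_2$ is the norm of $L^2(\R^d)$. The space $\cP(\mathcal X)$ consists of the probability measures on $\mathcal X$ with finite second moment, and carries the Wasserstein distance $W_2$. It is compact if $\mathcal X$ is. We identify a measure with its density when there is one.

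The entropy is $S(\rho)=-\int\rho\log\rho\,\de\bx$, with $S(\rho)=-\infty$ if $\rho$ has no density. It is upper semicontinuous on $\cP(\R^d)$, bounded above on $W_2$-bounded sets, and at most $\log|\Omega|$ on $\cP(\Omega)$.

\subsection{Data}

The pairs $(y_j,\bx_j)$ are i.i.d., with $\bx_j$ uniform on $\Omega$, $\E(y_j|\bx_j)=f(\bx_j)$ and $\E y_j^2<\infty$. We assume the following.
\begin{itemize}
\item[\sf (A1)] $\Omega$ is compact and convex, and contains $\Ball(\bzero;r)$ for some $r>0$.
\item[\sf (A2)] $\nabla^2f\preceq-\alpha\boldsymbol I$ on $\Omega$, for some $\alpha>0$.
\item[\sf (A3)] $f\in C^2(\Omega)$, with derivatives continuous up to the boundary, $f\ge0$ and $\int_\Omega f\,\de\bx=1$.
\end{itemize}

\subsection{Neural network and SGD}

The kernel in \eqref{eq:net} satisfies
\begin{itemize}
\item[\sf (A4)] $K\in C^2(\R^d)$ is even and non-negative, $\int K\,\de\bx=1$, and $\supp K\subseteq\Ball(\bzero;c_0)$.
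\end{itemize}
For $0<\delta<r/c_0$, the centers are constrained to $\Omega^\delta=\lambda_\delta\Omega$, where $\lambda_\delta$ is the largest $\lambda$ with $\lambda\Omega+\Ball(\bzero;c_0\delta)\subseteq\Omega$. By convexity, $1-c_0\delta/r\le\lambda_\delta\le1$. Hence any compact subset of $\Omega^\circ$ lies in the interior of $\Omega^\delta$ once $\delta$ is small.

Let $\Proj$ be the Euclidean projection onto $\Omega^\delta$, and fix $\tau>0$. The algorithm is
\begin{equation}\label{eq:sgd}
\bw_i^{k+1}=\Proj\Big\{\bw_i^k-\eps\nabla K^\delta(\bx_{k+1}-\bw_i^k)\big(y_{k+1}-\hf(\bx_{k+1};\bw^k)\big)+\sqrt{2\eps\tau}\,\bg_i^{k+1}\Big\}.
\end{equation}
The $\bg_i^k$ are i.i.d.\ standard Gaussian vectors, and the $\bw_i^0$ are i.i.d.\ with law $\rho^\delta_\init$. Data, noise and initialization are independent. Our last assumption is
\begin{itemize}
\item[\sf (A5)] $\rho^\delta_\init\in\cP(\Omega^\delta)$ has a density in $L^2$, which converges in $L^2$ to a density $\rho_\init$ as $\delta\to0$.
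\end{itemize}

\begin{remark}
These conditions are implied by those of \cite{JMM}, where $\partial\Omega$ is $C^2$, $f$ and $\rho_\init$ are smooth, and the label noise is subgaussian. The initial law there is the dilation $\rho^\delta_\init(\bw)=\lambda_\delta^{-d}\rho_\init(\bw/\lambda_\delta)$, see \cite[Section 3.3]{JMM}. It satisfies {\sf (A5)} for every density $\rho_\init\in L^2(\Omega)$. If such a density is supported in $\Omega^\circ$, one may also take $\rho^\delta_\init=\rho_\init$ for small $\delta$. As in \cite{JMM}, the noise level $\tau$ is positive and fixed.
\end{remark}

\subsection{Gradient flow, $\delta>0$}

For $\rho\in\cP(\Omega^\delta)$, the function $K^\delta*\rho$ is supported in $\Omega$. Define the risk and the free energy by
\[
R^\delta(\rho)=\nu_0\|f-K^\delta*\rho\|_2^2,\qquad F^\delta(\rho)=\tfrac12R^\delta(\rho)-\tau S(\rho).
\]
Thus $R_N(\bw^k)=R^\delta(\hrho_k)$, where $\hrho_k$ is the empirical distribution of $\bw_1^k,\dots,\bw_N^k$. The functional $F^\delta$ is lower semicontinuous and at least $-\tau\log|\Omega|$. Put
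\[
V=-\nu_0K^\delta*f,\qquad U=\nu_0K^\delta*K^\delta,\qquad \Psi(\,\cdot\,;\rho)=V+U*\rho .
\]
Both $V$ and $U$ are $C^2$ with compact support, $U$ is even, and
\begin{equation}\label{eq:expand}
\tfrac12R^\delta(\rho)=\tfrac{\nu_0}2\|f\|_2^2+\int V\,\de\rho+\frac12\iint U(\bx-\by)\,\rho(\de\bx)\rho(\de\by).
\end{equation}
Let $L=\|\nabla^2V\|_\infty+\|\nabla^2U\|_\infty$, with the operator norm on matrices. This constant depends on $\delta$.

The mean field equation of \cite{JMM} is $\partial_t\rho=\dive(\rho\nabla\Psi)+\tau\Delta\rho$, with no flux through $\partial\Omega^\delta$. We work instead with the following formulation, in which the boundary does not appear.

\begin{definition}\label{def:flow}
A continuous curve $(\rho_t)_{t\ge0}$ in $\cP(\Omega^\delta)$ is a \emph{gradient flow} of $F^\delta$ if, for all $0\le s<t$ and all $\sigma\in\cP(\Omega^\delta)$ with $F^\delta(\sigma)<\infty$,
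\begin{equation}\label{eq:evi}
W_2^2(\rho_t,\sigma)-W_2^2(\rho_s,\sigma)\le\int_s^t\Big[2F^\delta(\sigma)-2F^\delta(\rho_u)+L\,W_2^2(\rho_u,\sigma)\Big]\de u .
\end{equation}
The \emph{slope} of $F^\delta$ at a point $\rho$ where it is finite is
\[
|\partial F^\delta|(\rho)=\limsup_{\sigma\to\rho}\frac{(F^\delta(\rho)-F^\delta(\sigma))_+}{W_2(\rho,\sigma)} .
\]
\end{definition}

We recall two facts. The first is the analogue of \eqref{eq:evi} for the heat flow on $\R^d$; see \cite[Chapter 11]{AGS}, and \cite[Section 3]{DMM} for its use in this form. The second holds for lower semicontinuous functionals on any metric space \cite[Theorems 3.3 and 3.5]{MS}.
\begin{itemize}
\item[\sf (F1)] Let $\pi,\sigma\in\cP(\R^d)$ with $S(\sigma)$ finite, let $s>0$, and let $\tilde\pi=\pi*\mathsf N(\bzero,2s\boldsymbol I)$. Then
\[
W_2^2(\tilde\pi,\sigma)\le W_2^2(\pi,\sigma)+2s\,[S(\tilde\pi)-S(\sigma)].
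\]
\item[\sf (F2)] There is at most one gradient flow with a given initial point $\rho_0$. If $F^\delta(\rho_0)<\infty$, then along this flow $g(t)=|\partial F^\delta|(\rho_t)$ satisfies, for $0\le s\le t$,
\[
W_2(\rho_s,\rho_t)\le\int_s^tg(u)\,\de u,\qquad F^\delta(\rho_t)=F^\delta(\rho_0)-\int_0^tg(u)^2\,\de u .
\]
\end{itemize}

\subsection{Limit free energy, $\delta=0$}

For $\rho\in\cP(\Omega)$ with a density in $L^2$, set
\[
R(\rho)=\nu_0\|f-\rho\|_2^2,\qquad F(\rho)=\tfrac12R(\rho)-\tau S(\rho),
\]
and let $F=+\infty$ elsewhere. Then $F$ is lower semicontinuous and bounded below on $\cP(\Omega)$. Since $|s\log s|\le1+s^2$, the entropy is finite and $L^2$-continuous on densities in $L^2(\Omega)$. Hence {\sf (A5)} gives
\begin{equation}\label{eq:prepared}
R^\delta(\rho^\delta_\init)\to R(\rho_\init),\qquad F^\delta(\rho^\delta_\init)\to F(\rho_\init)\qquad\text{as }\delta\to0 .
\end{equation}
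For a density $\rho\in L^2(\Omega)\cap H^1_\loc(\Omega^\circ)$, define
\[
\bJ(\rho)=\nu_0\,\rho\nabla(\rho-f)+\tau\nabla\rho,\qquad I(\rho)=\int_{\Omega^\circ}\frac{|\bJ(\rho)|^2}{\rho}\,\de\bx .
\]
Here $\bJ(\rho)=\bzero$ a.e.\ on $\{\rho=0\}$, and we read $0/0$ as $0$. We put $I=+\infty$ for all other measures.

Up to a constant, $F$ is the sum of an internal energy with pressure $\nu_0\rho^2/2+\tau\rho$ and the potential energy of $-\nu_0f$. Under {\sf (A1)}--{\sf (A3)}, it is $\nu_0\alpha$-strongly convex along $W_2$ geodesics \cite{McC}. We use this through the inequality which places a convex function above its tangent, known in this context as the HWI inequality \cite{OV}.
\begin{itemize}
\item[\sf (F3)] Let $0<\kappa\le\nu_0\alpha$. If $I(\rho)<\infty$, then for every $\sigma\in\cP(\Omega)$,
\[
F(\rho)-F(\sigma)\le\sqrt{I(\rho)}\;W_2(\rho,\sigma)-\frac\kappa2W_2^2(\rho,\sigma).
\]
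\end{itemize}
Indeed, apply \cite[Theorem 10.4.13]{AGS} with the potential equal to $-\nu_0f$ on $\Omega$ and $+\infty$ outside. That theorem says that $\bJ(\rho)/\rho$ is a subgradient of $F$ at $\rho$ whenever it belongs to $L^2(\rho)$ and the pressure belongs to $W^{1,1}_\loc(\Omega^\circ)$. No boundary condition on $\rho$ is required, because $\Omega$ is convex. The subgradient inequality \cite[Section 10.1.1]{AGS} and Cauchy--Schwarz give {\sf (F3)}.

\section{Main results}\label{sec:main}

\subsection{Convergence of SGD to the gradient flow at $\delta>0$ fixed}

The first statement does not involve the concavity of $f$.

\begin{theorem}\label{th:meanfield}
Assume {\sf (A1)} and {\sf (A3)}--{\sf (A5)}, and fix $\delta$. Then $F^\delta$ has a unique gradient flow $(\rho_t^\delta)_{t\ge0}$ starting from $\rho^\delta_\init$. For every $T>0$,
\[
\err(N,\eps,T,\delta):=\max_{k\le T/\eps}\E\big|R_N(\bw^k)-R^\delta(\rho^\delta_{k\eps})\big|
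\]
tends to $0$ as $N\to\infty$ and $\eps\to0$, with no relation required between $N$ and $\eps$.
\end{theorem}

The proof is in Appendix~\ref{app:meanfield}. It obtains the flow as the limit of the algorithm, so no separate existence theory is needed.

\subsection{Decay of the free energy as $\delta\to0$}

\begin{theorem}\label{th:decay}
Assume {\sf (A1)}--{\sf (A5)}, let $0<\kappa\le\nu_0\alpha$, and define
\[
B(t)=e^{-2\kappa t}F(\rho_\init)+(1-e^{-2\kappa t})F(f).
\]
Then, for every $T>0$,
\[
\lim_{\delta\to0}\ \sup_{t\in[0,T]}\big(F^\delta(\rho^\delta_t)-B(t)\big)_+=0 .
\]
\end{theorem}

Appendix~\ref{app:reg} shows that the slope of $F^\delta$ is asymptotically at least $\sqrt I$. The theorem is deduced from this in Appendix~\ref{app:global}.

\subsection{Global convergence of SGD}

Together, the two results give the main theorem of \cite{JMM} (Theorem 5.3 there).

\begin{theorem}\label{th:main}
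Assume {\sf (A1)}--{\sf (A5)}, let $0<\kappa\le\nu_0\alpha$, and let $\bw^k$ follow \eqref{eq:sgd}. Fix $T>0$ and $z>1$. For every $k\le T/\eps$, with probability at least $1-1/z$,
\begin{equation}\label{eq:main}
R_N(\bw^k)\le R_N(\bw^0)\,e^{-2\kappa k\eps}+2\tau\,\Delta'(k,\eps,d)+\Delta(N,\eps,T,d,\delta,z).
\end{equation}
Here
\[
\Delta'(k,\eps,d)=\log|\Omega|-(1-e^{-2\kappa k\eps})\,S(f)-e^{-2\kappa k\eps}\,S(\rho_\init),
\]
and $\Delta$ is deterministic, does not depend on $k$, and satisfies
\[
\lim_{\delta\to0}\ \lim_{N\to\infty,\,\eps\to0}\Delta(N,\eps,T,d,\delta,z)=0 .
\]
\end{theorem}

\begin{remark}
The exponent is written as $2\alpha k\eps$ in \cite{JMM}, whose proofs rescale time so that $\nu_0=1$ (see Sections 3.4 and 3.5 there). This is the case $\kappa=\alpha$ above, which is allowed whenever $|\Omega|\le1$.

In the original time units, the factor $\nu_0$ is forced by scaling. Dilate $\Omega$ and the densities $f,\rho_\init$ by $\ell$, and replace $(y,\delta,\eps,\tau)$ by $(\ell^{-d}y,\ell\delta,\ell^{2d+2}\eps,\ell^{-2d}\tau)$. The iterates are multiplied by $\ell$, and $R_N$ by $\ell^{-2d}$. The product $\nu_0\alpha k\eps$ is unchanged, whereas $\alpha k\eps$ is multiplied by $\ell^d$. A bound with rate $\alpha$ on all domains would thus give an arbitrarily large rate on each fixed domain.
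\end{remark}

\section{Discussion}

The main obstacle in this problem is the boundary. The network $K^\delta*\rho$ vanishes on $\partial\Omega$, so a bound in $H^1(\Omega)$ that is uniform in $\delta$ would force its limit to have zero trace. This fails already at the minimizer of $F$, which solves $\nu_0(\rho-f)+\tau\log\rho=\text{const}$ and is bounded away from zero. The cutoff in Lemma~\ref{lem:local} is therefore necessary. (A global bound is stated in \cite[Lemma E.5]{JMM}, by an integration by parts in which we could not account for the boundary term. Nothing here depends on it.)

An interior estimate cannot by itself exclude that part of the risk concentrates in a thin layer along $\partial\Omega$. The energy identity deals with this possibility. By \eqref{eq:prepared} there is no excess energy at time zero, and the third step of Appendix~\ref{app:global} shows that none is created later. We never have to describe the layer, which is why the smoothness of $\partial\Omega$ plays no role. In particular, Theorem~\ref{th:main} covers cubes.

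We have proved the main theorem of \cite{JMM}, but not all of its companion statements. That paper also identifies the limit of $\rho^\delta_t$ with the solution of a porous medium equation, and gives an explicit bound on the error at fixed $\delta$. We do not need the identification. Our bound at fixed $\delta$ is of order $\sqrt{\eps+1/N}$ for the sampling error, while the time discretization is handled by compactness. Neither proof gives a rate in $\delta$, and both use $\tau>0$. A quantitative version of Lemma~\ref{lem:lsc} would be a natural first step towards such a rate.

\appendix

\section{Convergence of SGD to the gradient flow: Proof of Theorem \ref{th:meanfield}}\label{app:meanfield}

In this appendix $\delta$ and $T$ are fixed, $\eps\le1$, and $C$ denotes constants that do not depend on $N$, $\eps$ or $k$. Since $\|K^\delta*\rho\|_2\le\|K^\delta\|_2$, we have
\begin{equation}\label{eq:lip}
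|R^\delta(\rho)-R^\delta(\sigma)|\le C\|K^\delta*(\rho-\sigma)\|_2\le C\,W_2(\rho,\sigma)\qquad\text{on }\cP(\Omega^\delta).
\end{equation}
We compare SGD with independent particles driven by the same noise. Let $\obw_i^0=\bw_i^0$ and
\begin{equation}\label{eq:indep}
\obw_i^{k+1}=\Proj\Big\{\obw_i^k-\eps\nabla\Psi(\obw_i^k;\pi_k)+\sqrt{2\eps\tau}\,\bg_i^{k+1}\Big\},\qquad\pi_k=\mathrm{Law}(\obw_i^k).
\end{equation}
These particles are i.i.d., and $\pi_k$ depends on $\eps$ but not on $N$. The theorem follows at once from \eqref{eq:lip} and the next two lemmas.

\begin{lemma}\label{lem:coupling}
For $k\le T/\eps$, we have $\E|R_N(\bw^k)-R^\delta(\pi_k)|\le C\sqrt{\eps+1/N}$.
\end{lemma}

\begin{proof}
Let $a_k=\E|\bw_i^k-\obw_i^k|^2$, which by symmetry does not depend on $i$. Let $\orho_k$ be the empirical distribution of the $\obw_i^k$. Averaging over the fresh sample, and using that $\nabla K^\delta$ is odd, we can write the gradient term of \eqref{eq:sgd} for $i=1$ as $-\eps\nabla\Psi(\bw_1^k;\hrho_k)+\eps\bM_{k+1}$. Here $\bM_{k+1}$ has mean zero given the past, and $\E|\bM_{k+1}|^2\le C$. Set
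\[
\bD_k=\big[\nabla\Psi(\bw_1^k;\hrho_k)-\nabla\Psi(\obw_1^k;\orho_k)\big]+\big[\nabla\Psi(\obw_1^k;\orho_k)-\nabla\Psi(\obw_1^k;\pi_k)\big].
\]
The first bracket has second moment at most $Ca_k$, since $\nabla V$ and $\nabla U$ are Lipschitz. The second is the average over $j$ of the bounded vectors $\nabla U(\obw_1^k-\obw_j^k)-\nabla U*\pi_k(\obw_1^k)$. Given $\obw_1^k$, those with $j\ne1$ are independent and centered. Hence $\E|\bD_k|^2\le C(a_k+1/N)$.

The projection is $1$-Lipschitz and the Gaussian terms cancel, so
\[
a_{k+1}\le\E|\bw_1^k-\obw_1^k-\eps\bD_k|^2+C\eps^2\le(1+C\eps)a_k+C\eps(\eps+1/N).
\]
As $a_0=0$, this gives $a_k\le C(\eps+1/N)$ for $k\le T/\eps$. Finally, $\E W_2^2(\hrho_k,\orho_k)\le a_k$, and $\E\|K^\delta*(\orho_k-\pi_k)\|_2^2\le\|K^\delta\|_2^2/N$ by independence. We conclude by \eqref{eq:lip}.
\end{proof}

\begin{lemma}\label{lem:evi}
As $\eps\to0$, the curves $t\mapsto\pi_{\lfloor t/\eps\rfloor}$ converge in $W_2$, uniformly on bounded intervals, to a gradient flow of $F^\delta$ starting from $\rho^\delta_\init$. This flow is unique.
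\end{lemma}

\begin{proof}
We drop the index $i$. For $l\ge k$, we have $\Proj\obw^k=\obw^k$, and both $\Omega^\delta$ and $\nabla\Psi$ are bounded. Therefore
\[
\E|\obw^{l+1}-\obw^k|^2\le\E|\obw^l-\obw^k-\eps\nabla\Psi(\obw^l;\pi_l)|^2+2d\tau\eps\le\E|\obw^l-\obw^k|^2+C\eps,
\]
whence $W_2^2(\pi_k,\pi_l)\le C(l-k)\eps$. By the Arzel\`a--Ascoli argument, every sequence $\eps\to0$ has a subsequence along which the curves converge, locally uniformly, to a continuous curve $(\rho_t)$. By the uniqueness in {\sf (F2)}, it is enough to check that this curve satisfies \eqref{eq:evi}.

Fix $\sigma\in\cP(\Omega^\delta)$ with $F^\delta(\sigma)<\infty$, and let $(\bY,\bX)$ be an optimal coupling of $\pi_k$ and $\sigma$. Taylor's formula for $V$ and $U$ in \eqref{eq:expand} gives
\[
\tfrac12R^\delta(\sigma)\ge\tfrac12R^\delta(\pi_k)+\E\big[\nabla\Psi(\bY;\pi_k)\cdot(\bX-\bY)\big]-\tfrac L2W_2^2(\pi_k,\sigma).
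\]
Let $\pi_k'$ be the law of $\bY-\eps\nabla\Psi(\bY;\pi_k)$, and let $\pi_k''=\pi_k'*\mathsf N(\bzero,2\eps\tau\boldsymbol I)$. Then $\pi_{k+1}$ is the image of $\pi_k''$ under $\Proj$, and
\begin{align*}
W_2^2(\pi_k',\sigma)&\le(1+L\eps)W_2^2(\pi_k,\sigma)+\eps\big[R^\delta(\sigma)-R^\delta(\pi_k)\big]+C\eps^2,\\
W_2^2(\pi_k'',\sigma)&\le W_2^2(\pi_k',\sigma)+2\eps\tau\big[S(\pi_k'')-S(\sigma)\big],\\
W_2^2(\pi_{k+1},\sigma)&\le W_2^2(\pi_k'',\sigma).
\end{align*}
The first line follows by expanding $\E|\bY-\eps\nabla\Psi(\bY;\pi_k)-\bX|^2$. The second is {\sf (F1)}. The third holds because $\Proj$ is $1$-Lipschitz and fixes the support of $\sigma$. Their sum is
\begin{equation}\label{eq:devi}
W_2^2(\pi_{k+1},\sigma)-W_2^2(\pi_k,\sigma)\le\eps\Big[2F^\delta(\sigma)-R^\delta(\pi_k)+2\tau S(\pi_k'')+L\,W_2^2(\pi_k,\sigma)+C\eps\Big].
\end{equation}
Now sum over $\lfloor s/\eps\rfloor\le k<\lfloor t/\eps\rfloor$, and view the right side as the integral of a step function. Since $W_2(\pi_k'',\pi_k)\le C\sqrt\eps$, the entropies $S(\pi_k'')$ are uniformly bounded above, and $\limsup S(\pi''_{\lfloor u/\eps\rfloor})\le S(\rho_u)$ for every $u$. The remaining terms converge uniformly. Fatou's lemma yields \eqref{eq:evi}.
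\end{proof}

\section{Regularity of measures with finite slope}\label{app:reg}

From now on, constants do not depend on $\delta$. Let $\rho\in\cP(\Omega^\delta)$ have finite free energy and finite slope $g=|\partial F^\delta|(\rho)$, and write $\Psi=\Psi(\,\cdot\,;\rho)$. Let $\bxi$ be a $C^1$ vector field with compact support in the interior of $\Omega^\delta$.

For small $|s|$, the map $\bx\mapsto\bx+s\bxi(\bx)$ is a diffeomorphism of $\Omega^\delta$. It moves $\rho$ by at most $|s|\,\|\bxi\|_{L^2(\rho)}$ in $W_2$, and changes the entropy by $\int\log\det(\boldsymbol I+s\nabla\bxi)\,\de\rho$. Differentiating $F^\delta$ at $s=0$ with the help of \eqref{eq:expand}, we get
\begin{equation}\label{eq:variation}
\Big|\int\big(\bxi\cdot\nabla\Psi-\tau\dive\bxi\big)\,\de\rho\Big|\le g\,\|\bxi\|_{L^2(\rho)} .
\end{equation}
This is the only property of the slope that we use.

\begin{lemma}[Interior estimate]\label{lem:local}
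Let $\chi\in C_c^\infty(\Omega^\circ)$ with $0\le\chi\le1$, and suppose that $\supp\chi$ lies in the interior of $\Omega^\delta$. Then, for $\rho$ and $g$ as above,
\[
\nu_0\|\nabla K^\delta*(\chi\rho)\|_2^2\le\frac{g^2}{4\tau}+C(\chi)\big(1+\|K^\delta*\rho\|_2^2\big).
\]
\end{lemma}

\begin{proof}
Take $\bxi=\chi^2\nabla\Psi$ in \eqref{eq:variation}. With $A=\|\chi\nabla\Psi\|_{L^2(\rho)}$, we obtain
\[
-\tau\int\dive(\chi^2\nabla\Psi)\,\de\rho\le gA-A^2\le g^2/4 .
\]
In the interior of $\Omega^\delta$, the first two derivatives of $V$ are averages of those of $-\nu_0f$ over $\Omega$. Hence $|\dive(\chi^2\nabla V)|\le C(\chi)$, and
\begin{equation}\label{eq:Q}
Q:=-\int\dive(\chi^2\nabla U*\rho)\,\de\rho\le\frac{g^2}{4\tau}+C(\chi).
\end{equation}
Write $Q$ as a double integral and symmetrize it. Since $\Delta U$ is even and $\nabla U$ is odd,
\[
Q=-\iint\chi(\bx)\chi(\by)\Delta U(\bx-\by)\,\rho(\de\bx)\rho(\de\by)-\frac12\iint G(\bx,\by)\,\rho(\de\bx)\rho(\de\by),
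\]
where
\[
G(\bx,\by)=\big(\chi(\bx)-\chi(\by)\big)^2\Delta U(\bx-\by)+\big(\nabla(\chi^2)(\bx)-\nabla(\chi^2)(\by)\big)\cdot\nabla U(\bx-\by).
\]
As $U=\nu_0K^\delta*K^\delta$ and $\nabla K^\delta$ is odd, the first term of $Q$ equals $\nu_0\|\nabla K^\delta*(\chi\rho)\|_2^2$. For the second, note that $U$ is supported in $\Ball(\bzero;2c_0\delta)$ and $|\nabla^jU|\le C\delta^{-d-j}$ for $j=1,2$. Each derivative of $U$ in $G$ is matched by a difference of order $\delta$, so
\[
|G(\bx,\by)|\le C(\chi)\,\delta^{-d}\,\mathbf 1\{|\bx-\by|\le2c_0\delta\}.
\]
In view of \eqref{eq:Q}, it remains to prove that
\begin{equation}\label{eq:pairs}
\delta^{-d}\,(\rho\otimes\rho)\{|\bx-\by|\le2c_0\delta\}\le C\|K^\delta*\rho\|_2^2 .
\end{equation}
The function $K*K$ is continuous, non-negative, and positive at $\bzero$. Choose $a,c>0$ with $K*K\ge c$ on $[-a,a]^d$, and partition $\R^d$ into cubes $q$ of side $a\delta$. Then
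\[
\|K^\delta*\rho\|_2^2=\iint (K^\delta*K^\delta)(\bx-\by)\,\rho(\de\bx)\rho(\de\by)\ge c\,\delta^{-d}\sum_q\rho(q)^2 .
\]
Each cube is within distance $2c_0\delta$ of a bounded number of cubes $q'$, and $2\rho(q)\rho(q')\le\rho(q)^2+\rho(q')^2$. This gives \eqref{eq:pairs}.
\end{proof}

\begin{lemma}[Lower semicontinuity]\label{lem:lsc}
Let $\delta_n\to0$, and let $\rho_n\in\cP(\Omega^{\delta_n})$ converge to $\rho$ in $\cP(\Omega)$, with $\sup_nF^{\delta_n}(\rho_n)<\infty$. Then
\[
\sqrt{I(\rho)}\le\liminf_{n\to\infty}|\partial F^{\delta_n}|(\rho_n).
\]
\end{lemma}

\begin{proof}
Passing to a subsequence, we may assume that the slopes converge to some $g<\infty$. Put $\mu_n=K^{\delta_n}*\rho_n$. Since $S(\rho_n)\le\log|\Omega|$, the bound on the free energy makes $(\mu_n)$ bounded in $L^2$. Moreover $W_2(\mu_n,\rho_n)\le c_0\delta_n$, so $\rho\in L^2(\Omega)$ and $\mu_n\to\rho$ weakly in $L^2$.

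If $\chi=1$ near a compact subset of $\Omega^\circ$, then $\mu_n=K^{\delta_n}*(\chi\rho_n)$ near that set for large $n$. By Lemma~\ref{lem:local}, $(\mu_n)$ is therefore bounded in $H^1_\loc(\Omega^\circ)$. By Rellich's theorem, $\rho\in H^1_\loc(\Omega^\circ)$, and in $L^2_\loc(\Omega^\circ)$ we have $\mu_n\to\rho$ strongly and $\nabla\mu_n\to\nabla\rho$ weakly.

Fix $\bxi\in C_c^\infty(\Omega^\circ;\R^d)$. Because $K\ge0$,
\[
\big|K^{\delta_n}*(\bxi\rho_n)-\bxi\mu_n\big|\le c_0\delta_n\|\nabla\bxi\|_\infty\,\mu_n .
\]
Thus $K^{\delta_n}*(\bxi\rho_n)\to\bxi\rho$ strongly in $L^2$, and for large $n$ these fields are supported in a fixed compact subset of $\Omega^\circ$. Recalling that $\Psi(\,\cdot\,;\rho_n)=\nu_0K^{\delta_n}*(\mu_n-f)$, we find
\[
\int\bxi\cdot\nabla\Psi(\,\cdot\,;\rho_n)\,\de\rho_n=\nu_0\int\nabla(\mu_n-f)\cdot K^{\delta_n}*(\bxi\rho_n)\,\de\bx\ \longrightarrow\ \nu_0\int\rho\,\nabla(\rho-f)\cdot\bxi\,\de\bx .
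\]
The other terms of \eqref{eq:variation} pass to the limit by weak convergence of $\rho_n$. We obtain $|\int\bxi\cdot\bJ(\rho)\,\de\bx|\le g\|\bxi\|_{L^2(\rho)}$ for every such $\bxi$. By the Riesz representation theorem in $L^2(\rho)$, this means that $I(\rho)\le g^2$.
\end{proof}

\section{Global convergence: Proof of Theorems \ref{th:decay} and \ref{th:main}}\label{app:global}

\begin{proof}[Proof of Theorem \ref{th:decay}]
Take any $\delta_n\to0$ and $t_n\to t_*$ in $[0,T]$, and write $\rho^n_t=\rho^{\delta_n}_t$. As $B$ is continuous, it suffices to show that $\limsup_nF^{\delta_n}(\rho^n_{t_n})\le B(t_*)$ along a subsequence.

\medskip\noindent\emph{Step 1: compactness.}
Let $g_n(t)=|\partial F^{\delta_n}|(\rho^n_t)$. By {\sf (F2)}, \eqref{eq:prepared} and the bound $F^\delta\ge-\tau\log|\Omega|$, the energies $F^{\delta_n}(\rho^n_t)$ are uniformly bounded and $(g_n)$ is bounded in $L^2(0,\infty)$. In particular $W_2(\rho^n_s,\rho^n_t)\le C|t-s|^{1/2}$. Along a subsequence, $g_n$ converges weakly in $L^2$ to some $g\ge0$, and $\rho^n$ converges locally uniformly to a continuous curve $(\rho_t)$ in $\cP(\Omega)$ with $\rho_0=\rho_\init$. Passing to the limit in {\sf (F2)}, by weak lower semicontinuity of the $L^2$ norm, gives
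\begin{equation}\label{eq:limit}
W_2(\rho_s,\rho_t)\le\int_s^tg,\qquad\limsup_{n\to\infty}F^{\delta_n}(\rho^n_{t_n})\le E(t_*),\qquad\text{where }E(t):=F(\rho_\init)-\int_0^tg^2 .
\end{equation}
We will prove that $E\le B$.

\medskip\noindent\emph{Step 2: the slope.}
By Fatou's lemma, $\int_A\liminf_n g_n\le\int_Ag$ for every bounded Borel set $A$, so $\liminf_ng_n\le g$ almost everywhere. Lemma~\ref{lem:lsc} then shows that $\sqrt{I(\rho_s)}\le g(s)$ for a.e.\ $s$. For such $s$, we apply {\sf (F3)} twice. Taking $\sigma=f$ and maximizing over the value of the distance, and then taking $\sigma=\rho_{s+h}$ with $h>0$, we get
\begin{align}
F(\rho_s)-F(f)&\le g(s)^2/(2\kappa),\label{eq:PL}\\
F(\rho_s)-F(\rho_{s+h})&\le g(s)\int_s^{s+h}g .\label{eq:increment}
\end{align}
By \eqref{eq:PL}, the lower semicontinuous function $s\mapsto F(\rho_s)$ is locally integrable.

\medskip\noindent\emph{Step 3: no excess energy.}
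Integrate \eqref{eq:increment} over $s\in[0,t]$ and divide by $h$. By Cauchy--Schwarz,
\[
\frac1h\int_0^hF(\rho_s)\,\de s-\frac1h\int_t^{t+h}F(\rho_s)\,\de s\le\frac1h\int_0^h\!\!\int_0^tg(s)g(s+u)\,\de s\,\de u\le\int_0^{t+h}g^2 .
\]
Let $h\to0$. The first average has lower limit at least $F(\rho_\init)$, by lower semicontinuity. The second tends to $F(\rho_t)$ for a.e.\ $t$, by Lebesgue's differentiation theorem. Hence $E(t)\le F(\rho_t)$ for a.e.\ $t$.

\medskip\noindent\emph{Step 4: decay.}
The function $E$ is absolutely continuous. By \eqref{eq:PL} and Step 3,
\[
E'(t)=-g(t)^2\le-2\kappa\big(F(\rho_t)-F(f)\big)\le-2\kappa\big(E(t)-F(f)\big)\qquad\text{for a.e.\ }t .
\]
Since $E(0)=F(\rho_\init)$, Gronwall's inequality gives $E\le B$. The theorem follows from \eqref{eq:limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Define $\Delta=2z\,\err(N,\eps,T,\delta)+\Delta_1(\delta)+\Delta_2(\delta,T)$, where
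\[
\Delta_1(\delta)=\big|R^\delta(\rho^\delta_\init)-R(\rho_\init)\big|,\qquad\Delta_2(\delta,T)=2\sup_{t\in[0,T]}\big(F^\delta(\rho^\delta_t)-B(t)\big)_+ .
\]
The iterated limit of $\Delta$ is zero by Theorem~\ref{th:meanfield}, \eqref{eq:prepared} and Theorem~\ref{th:decay}.

Let $t=k\eps\le T$. Using $S\le\log|\Omega|$, the definition of $B$, and $F(f)=-\tau S(f)$, we have
\begin{align*}
R^\delta(\rho^\delta_t)&\le2F^\delta(\rho^\delta_t)+2\tau\log|\Omega|\le2B(t)+2\tau\log|\Omega|+\Delta_2\\
&=R(\rho_\init)\,e^{-2\kappa t}+2\tau\Delta'+\Delta_2\le R^\delta(\rho^\delta_\init)\,e^{-2\kappa t}+2\tau\Delta'+\Delta_1+\Delta_2 .
\end{align*}
By Markov's inequality, with probability at least $1-1/z$,
\[
\big|R_N(\bw^k)-R^\delta(\rho^\delta_t)\big|+\big|R_N(\bw^0)-R^\delta(\rho^\delta_\init)\big|\le2z\,\err(N,\eps,T,\delta).
\]
On this event, the two displays imply \eqref{eq:main}.
\end{proof}

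\end{document}
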